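\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{microtype}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\hash}{\mathsf{hash}}
\newcommand{\rst}{\mathsf{rst}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\guess}{\mathsf{guess}}
\newcommand{\findp}{\mathsf{findParent}}
\newcommand{\parent}{\mathit{par}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\src}{\mathit{src}}
\newcommand{\len}{\mathit{len}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\coderule}{\par\medskip\hrule\medskip}

\title{\large\textbf{LZ-End Parsing in Compressed Space, Simplified}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempa and Kosolobov proved that the LZ-End parsing of a string of length $n$ can be
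computed in $O(n\log\ell)$ expected time and $O(z+\ell)$ space if it has $z$ phrases,
the longest of length $\ell$. We give a short proof of their result. Our algorithm is a
single loop over the input that maintains a stack, a tree with jump pointers, and a hash
table. It reads every letter once, does not know $\ell$ in advance, and always outputs
the exact parsing, so no verification pass is needed. The same proof covers the variant
with a prescribed limit on the phrase length.
\end{abstract}

\section*{Introduction}

A highly repetitive text may be far too large for main memory although its compressed
form fits there easily. A compressor for such texts should therefore work in space close
to the size of its output. We study this problem for LZ-End, the variant of
LZ77~\cite{LZ77} proposed by Kreft and Navarro~\cite{KN}, in which every copied string
must end where an earlier phrase ends.

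Kempa and Kosolobov~\cite{KK} solved the problem in $O(n\log\ell)$ time and $O(z+\ell)$
space, where $n$ is the input length, $z$ is the number of phrases, and $\ell$ is the
maximal phrase length. They also gave a streaming version for a prescribed limit on the
phrase length. Both versions are correct with high probability (w.h.p.), and an extra
pass checks that the output decodes to the input. We know of no other proof of these
bounds. The linear time algorithm of~\cite{KK2} and Dinklage's simplified
parser~\cite{Dinklage} use $\Theta(n)$ space. Badkobeh et al.~\cite{Badkobeh} sketch a
method that spends polylogarithmic time per letter and keeps a grammar of $O(z\log n)$
words. The structures of~\cite{KS,BG} give random access, in polylogarithmic time, to a
text that has already been parsed.

We prove the following statement, which contains both versions of the result
of~\cite{KK}.

\begin{theorem}
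The LZ-End parsing of a string of length $n$, with or without a prescribed limit on the
phrase length, can be computed in one left-to-right pass using $O(z+\ell)$ space and
$O(n\log\ell)$ time, in expectation and w.h.p. Here $z$ is the number of phrases and
$\ell$ is the length of the longest one; neither has to be known in advance. The output
is always correct.
\end{theorem}

The algorithm of~\cite{KK} works in phases and treats old and recent phrases separately.
Old phrases are kept in a z-fast trie~\cite{BBPV} with the dynamic nearest common
ancestor structure of~\cite{CH}. Recent ones are handled by a suffix array, an LCP array
with range minimum queries, and two more trees. After each phase, phrases are moved from
the second group to the first with the help of partial decompression, and stored links
are repaired.

We need none of these structures and have no phases. Every position becomes a leaf of one
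tree at the moment it is read, and no edge is ever split. A two-case recurrence
(Lemma~\ref{lem:rec}) compares the new position exactly with any phrase boundary, old or
recent. Fingerprints serve only to guess where the leaf belongs, and the guess is checked
at once. We also do without the two combinatorial facts on which~\cite{KK} is based: that
a new letter merges at most two phrases, and that every prefix has at most $3z$ phrases.
The only results used without proof are jump pointers~\cite{Myers} and hash tables. Our
concern is the proof; we have not implemented the algorithm.

Several ideas are borrowed. From~\cite{KK} we take the letter-by-letter update of the
parsing (Lemma~\ref{lem:stack}), the argument that cuts a copied string at a phrase
boundary (Lemma~\ref{lem:local}), and the fact that a completed phrase does not end at an
earlier boundary (Lemma~\ref{lem:tag}). Lemma~\ref{lem:rec} turns the yes/no tests of
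their functions $\mathsf{commonPart}$ and $\mathsf{absorbOne}$ into an exact formula. On
the boundaries of one parsing, our tree is the incremental path
decomposition~\cite{Kanda} of the trie of reversed prefixes. The guess is made by binary
search on lengths with markers, as in~\cite{Waldvogel,BBPV}; to save space we store only
the first missing marker, which is the insertion rule of digital search trees~\cite{CE}.

\paragraph{Preliminaries.}
The input is $s=s[1..n]$. The substring $s[i..j]$ is empty if $j<i$. We write $[i..j]$,
$[i..j)$, and $(i..j]$ for closed and half-open intervals of integers. The model is the
word RAM with $\Theta(\log n)$-bit words, letters are nonnegative integers bounded by a
polynomial in $n$, and space is measured in words. As in~\cite{KK}, the parameters of
hashing may depend on $n$. Logarithms are binary, and $\log\ell$ means
$\max\{1,\log\ell\}$ in asymptotic bounds.

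Fix a limit $L\in\{1,2,\ldots\}\cup\{\infty\}$. The \emph{parsing} of $s[1..m]$ is given
by its \emph{boundaries}, which are chosen greedily. The first boundary is $0$. A boundary
$k<m$ is followed by the largest $k'\le\min\{m,k+L\}$ such that $s[k{+}1..k'{-}1]$ is a
suffix of $s[1..e]$ for some boundary $e\le k$; note that $k'=k+1$ always qualifies. We
call $s[k{+}1..k']$ a \emph{phrase} and $e$ its \emph{source}. A phrase is encoded by its
source, length, and last letter. For $L=\infty$ this is the LZ-End parsing, and for finite
$L$ it is the length-limited variant. We treat both cases together; $z$ and $\ell\le L$
always refer to the parsing of the whole of $s$.

\section*{Basic Observations}

Let $E_m$ be the set of boundaries of the parsing of $s[1..m]$; it contains $0$ and $m$.
Call $k\in E_m$ \emph{open at $m$} if $m-k<L$ and $s[k{+}1..m]$ is a suffix of $s[1..e]$
for some $e\in E_m$ with $e\le k$. The boundary $m$ is open. If $k$ is open, then so is
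every larger element of $E_m$, with the same $e$.

\begin{lemma}\label{lem:stack}
If $m<n$ and $k$ is the smallest boundary open at $m$, then
$E_{m+1}=(E_m\cap[0..k])\cup\{m+1\}$.
\end{lemma}
\begin{proof}
Parse $s[1..m]$ and $s[1..m{+}1]$ side by side. If the two runs agree up to a boundary
$j$, then the only candidate for the next boundary that the second run has and the first
lacks is $m+1$. It qualifies iff $j$ is open at $m$, and in that case it is chosen.
\end{proof}

Thus $E_m$ evolves as a stack: a position $e$ is pushed at time $e$ only, and nothing
below it changes until it is popped. In other words,
\begin{equation}\label{eq:stack}
\text{if $e\in E_m$ and $e\le u\le m$, then $e\in E_u$ and $E_u\cap[0..e]=E_e$.}
\end{equation}
For $m\ge1$, let $b(m)$ be the boundary preceding $m$ in $E_m$, so that
$E_m\setminus\{m\}=E_{b(m)}$. Let $\len(m)=m-b(m)$, and let $\src(m)\in E_{b(m)}$ be the
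smallest source of the phrase $s[b(m){+}1..m]$. By~\eqref{eq:stack}, these values describe
the phrase ending at $m$ in every parsing that has $m$ as a boundary. Put
$\lambda_m=\max\{\len(1),\ldots,\len(m)\}$.

The first part of the next lemma bounds the size of the stack. The second part will tell
us how much of the past can be forgotten when $\ell$ is unknown.

\begin{lemma}\label{lem:local}
Let $1\le m\le m'\le n$. Then
\textup{(a)}~$\lambda_m\le\ell$ and $E_m\subseteq E_n\cup(m-\ell..m]$;
\textup{(b)}~$m'-\lambda_{m'}\ge m-2\lambda_m$.
\end{lemma}
\begin{proof}
(a) Let $k$ be the largest element of $E_n$ below $m$; then $k\ge m-\ell$.
By~\eqref{eq:stack}, $E_m\cap[0..k]=E_k\subseteq E_n$. This gives the inclusion. It also
gives $b(m)\ge k$, so $\len(m)\le\ell$ for every $m$.

(b) Put $\lambda=\lambda_m$. It is enough to show that $b(u)>m-2\lambda$ for all $u>m$,
because then each of $\len(1),\ldots,\len(m')$ is at most $m'-m+2\lambda$. Suppose that
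$k=b(u)\le m-2\lambda$. By~\eqref{eq:stack}, $E_k=E_m\cap[0..k]$. The string
$s[k{+}1..u{-}1]$ has length at least $2\lambda$ and less than $L$, and it has an
occurrence ending at $\src(u)\in E_k$. Consecutive elements of $E_k$ differ by at most
$\lambda$. Hence, for some $t\in[\lambda..2\lambda)$, the position of the $t$th letter of
this occurrence belongs to $E_k$. Then $k+t+1\le m$ qualifies as the boundary following
$k$ in the parsing of $s[1..m]$. So that parsing has a phrase longer than $\lambda$, a
contradiction.
\end{proof}

\section*{Boundary Tree}

For distinct $u,v\in[0..n]$, let $\lcs(u,v)$ be the length of the longest common suffix of
$s[1..u]$ and $s[1..v]$, or $L$ if $L$ is smaller. For $t\ge0$, write $u\sim_t v$ if $u=v$
or $\lcs(u,v)\ge t$; this is an equivalence relation. Define
\[
\first(u,t)=\min\{e\in E_u\colon e\sim_t u\}.
\]
This is the query that the parser needs: $k\in E_m$ is open at $m$ iff $m-k<L$ and
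$\first(m,m-k)\le k$. If $v\in E_u$, then $E_v$ is an initial segment of $E_u$, and
therefore
\begin{equation}\label{eq:first}
u\sim_t v\iff\first(u,t)=\first(v,t).
\end{equation}

We define a tree $T$ with vertex set $[0..n]$ and root $0$. For $u\ge1$, let $d(u)$ be the
maximum of $\lcs(u,e)$ over $e\in E_{b(u)}$. The parent $\parent(u)$ is the smallest $e$
attaining this maximum, and the edge from $u$ to $\parent(u)$ has weight $d(u)$. Put
$d(0)=-1$. A vertex counts as its own ancestor. By~\eqref{eq:stack}, all ancestors of $u$
lie in $E_u$.

\begin{lemma}\label{lem:tree}
\textup{(a)}~$\first(u,t)$ is the nearest ancestor $v$ of $u$ with $d(v)<t$.
\textup{(b)}~If $u\ge1$, then $d(\parent(u))<d(u)$.
\textup{(c)}~If $v\in E_u$ and $v<u$, then $\lcs(u,v)$ is the minimum weight on the path
between $u$ and $v$.
\end{lemma}
\begin{proof}
(a) If $d(u)<t$, then no other element of $E_u$ is equivalent to $u$, so $\first(u,t)=u$.
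Otherwise $u\sim_t\parent(u)$, and $\first(u,t)=\first(\parent(u),t)$ by~\eqref{eq:first}.
The claim follows by induction.

(b) By definition, $\parent(u)=\first(u,d(u))$. Apply~(a).

(c) Remove from $T$ all edges of weight less than $t$. By~(a), $\first(\cdot,t)$ maps each
vertex to the top of its component. So, by~\eqref{eq:first}, $\lcs(u,v)\ge t$ iff no edge
of the path between $u$ and $v$ was removed.
\end{proof}

If $d(e)<\len(e)$, we call the suffix of $s[1..e]$ of length $d(e)+1$ the \emph{tag} of
$e$; it is a suffix of the phrase ending at $e$. The root has the empty tag, and the other
vertices have none. For example, with $L=\infty$ the string $ababaaaa$ is parsed as
$a.b.aba.aa.a$. The boundaries $1$ and $2$ are children of the root with tags $a$ and $b$;
the boundaries $5$ and $7$ are children of $1$ with tags $ba$ and $aa$; and $8$ is a child
of $7$ with $d(8)=3$ and no tag.

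\begin{lemma}\label{lem:tag}
Every vertex that has a child has a tag. The height of $T$ is at most $\ell+1$.
\end{lemma}
\begin{proof}
Let $e=\parent(u)>0$. Then $d(e)<d(u)\le L$. If $d(e)\ge\len(e)$, then the phrase
$s[b(e){+}1..e]$ is shorter than $L$ and is a suffix of $s[1..\parent(e)]$, so $b(e)$ is
open at $e$. By Lemma~\ref{lem:stack}, $e\notin E_{e+1}$. This
contradicts~\eqref{eq:stack}, since $e\in E_u$ and $u>e$. Hence $d(e)<\len(e)\le\ell$. By
Lemma~\ref{lem:tree}(b), the inner vertices of a path from the root to a leaf thus have
distinct values of $d$ in $[0..\ell)$.
\end{proof}

To move in $T$ we use the \emph{jump pointers} of Myers~\cite{Myers}. When a leaf $u$ is
attached to a vertex $p$, we store its depth and one pointer $\jump(u)$. It equals
$\jump(\jump(p))$ if the depths of $p$, $\jump(p)$, $\jump(\jump(p))$ form an arithmetic
progression, and it equals $p$ otherwise; the root points to itself. The depth of
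$\jump(u)$ depends only on the depth of $u$. Myers showed that, in a tree of height $h$,
any ancestor $w$ of $u$ is reached in $O(\log h)$ steps by the walk that follows $\jump$
when this does not overshoot $w$ and goes to the parent otherwise.

If $d(u)\ge t$, then $\first(u,t)$ is the parent of the highest ancestor $w$ of $u$ with
$d(w)\ge t$. By Lemma~\ref{lem:tree}(b), a jump overshoots $w$ iff it lands on a vertex
with $d<t$. To find the nearest common ancestor of two vertices, we bring them to the same
depth and, if they differ, walk from both in lockstep to the children of that ancestor;
here a jump overshoots iff the two targets coincide. By Lemma~\ref{lem:tree}(b), the
lightest edge of a path is one of the at most two edges at its top, whose lower ends are
ancestors of known depth. So \emph{$\first(u,t)$, and $\lcs(u,v)$ for $v\in E_u$ with
$v<u$, can be computed in $O(\log\ell)$ time as soon as $u$ is attached to $T$}.

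To attach a new position, we have to compare it with boundaries before it is in the tree.
The following lemma is the core of the proof. (For the root, $\lcs(m,0)=0$.)

\begin{lemma}\label{lem:rec}
Let $e\in E_m$, $0<e<m$, and $q=\len(e)$. Put $t=0$ if $s[m]\ne s[e]$, and
$t=1+\lcs(m-1,\src(e))$ otherwise. Then
\[
\lcs(m,e)=
\begin{cases}
t & \text{if } t<q,\\
\min\{L,\;q+\lcs(m-q,\,b(e))\} & \text{if } t\ge q.
\end{cases}
\]
This value can be computed in $O(\log\ell)$ time before $m$ is attached to $T$.
\end{lemma}
\begin{proof}
The strings $s[1..e{-}1]$ and $s[1..\src(e)]$ have the same last $q-1$ letters, and
$q\le L$. Hence $\min\{q,\lcs(m,e)\}=\min\{q,t\}$. If this minimum is $q$, then $s[1..m]$
and $s[1..e]$ end with the same $q$ letters, and their comparison continues at the
positions $m-q$ and $e-q=b(e)$. This proves the formula.

Both $\src(e)$ and $b(e)$ lie in $E_m$, and $\src(e)\le b(e)<m-q\le m-1$.
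By~\eqref{eq:stack}, $\src(e)\in E_{m-1}$ and $b(e)\in E_{m-q}$. So both auxiliary values
of $\lcs$ are tree queries on vertices smaller than $m$.
\end{proof}

\section*{Fast Parent Search}

By Lemma~\ref{lem:rec}, we could find $\parent(m)$ by trying every boundary. Instead, we
make one guess and check it with the next lemma.

\begin{lemma}\label{lem:check}
Let $e\in E_{b(m)}$ and $t=\lcs(m,e)$. Then $e$ is an ancestor of $m$ iff $t>d(e)$. In
that case the tag of $e$ is a suffix of $s[1..m]$ and, unless $e=\parent(m)$, the suffix
of $s[1..m]$ of length $t+1$ is the tag of another element of $E_{b(m)}$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:tree}(b,c). If $e$ is not an ancestor of $m$, then the path between
them contains the edge from $e$ to its parent, so $t\le d(e)$. If $e$ is an ancestor and
$e'$ is its child on this path, then $t=d(e')>d(e)$. The tag of $e$ exists by
Lemma~\ref{lem:tag} and has length at most $t$, so it is a suffix of $s[1..m]$. If
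$e'\ne m$, the same applies to $e'$, whose tag has length $t+1$.
\end{proof}

Fix a constant $c\ge1$ and a prime $\mu=n^{O(1)}$ that exceeds $n^{c+4}$ and all letters.
Choose $\alpha\in[0..\mu)$ uniformly at random. The Karp--Rabin fingerprint~\cite{KR} of a
string $y$ is $\hash(y)=\sum_i y[i]\alpha^{|y|-i}\bmod\mu$, and the \emph{key} of $y$ is
the pair $(|y|,\hash(y))$. A \emph{collision} is a pair of different substrings of $s$
with the same key. There are at most $n^3$ pairs of different substrings of equal length,
and each collides for fewer than $n$ values of $\alpha$. So a collision exists with
probability at most $n^{-c}$.

We keep a hash table $H$ from keys to boundaries. Initially it maps only the key of the
empty string, to $0$. Denote by $H(m,t)$ the value stored under the key of
$s[m{-}t{+}1..m]$; it is $\nil$ if there is no such entry or if $t>\lambda_m$. Let
$\rst(q,i)=2^i\lfloor q/2^i\rfloor$. A binary search for the length $q$ passes through the
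lengths $\rst(q,i)$. For a tag of length $q$ we store the tag itself and just one of its
suffixes of these lengths, the shortest one that is missing from $H$.

\coderule
{\small
\begin{algorithmic}[1]
\Procedure{$\ins$}{$m$}
  \State $q\gets d(m)+1$;
  \For{$i\gets\lfloor\log q\rfloor$ \textbf{down to} $0$}
    \If{$H(m,\rst(q,i))=\nil$} $H(m,\rst(q,i))\gets m$; \textbf{break};
    \EndIf
  \EndFor
  \If{$H(m,q)=\nil$} $H(m,q)\gets m$;
  \EndIf
\EndProcedure
\end{algorithmic}
\smallskip
\begin{algorithmic}[1]
\Function{$\guess$}{$m$}
  \State $p\gets0$; $t\gets0$;\Comment{$t$ is the greatest length found in $H$ so far}
  \For{$i\gets\lfloor\log\lambda_m\rfloor$ \textbf{down to} $0$}
    \State $e\gets H(m,p+2^i)$;
    \If{$e\ne\nil$}
      \State $p\gets p+2^i$; $t\gets\max\{t,p\}$;
      \If{$H(m,d(e)+1)\ne\nil$} $t\gets\max\{t,d(e)+1\}$;
      \EndIf
    \EndIf
  \EndFor
  \State\Return $\first(H(m,t),t)$;
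\EndFunction
\end{algorithmic}
\smallskip
\begin{algorithmic}[1]
\Function{$\findp$}{$m$}\Comment{$\lcs(m,\cdot)$ is computed by Lemma~\ref{lem:rec}}
  \State $e\gets\guess(m)$; $t\gets\lcs(m,e)$;
  \If{$t>d(e)$ \textbf{and} $H(m,t+1)=\nil$} \Return $e$;
  \EndIf
  \State try all $e\in E_{b(m)}$ and \Return the smallest one maximizing $\lcs(m,e)$;
\EndFunction
\end{algorithmic}
}
\coderule

We call $\ins(e)$ when a boundary $e>0$ with a tag is attached to $T$, and we delete the
at most two entries created by this call when $e$ is popped. Entries are never
overwritten, so this deletion undoes the latest remaining call. Hence, when $\findp(m)$
starts, $H$ is exactly the result of calling $\ins$ on the tagged nonzero elements of
$E_{b(m)}$ in increasing order. In particular, even if there are collisions, all values in
$H$ belong to $E_{b(m)}$, and $H$ contains the keys of all tags of elements of $E_{b(m)}$.
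These tags have length at most $\lambda_m$.

\begin{lemma}\label{lem:find}
The call $\findp(m)$ always returns $\parent(m)$. Counting a table operation as one step,
it takes $O(\log\ell)$ steps if there are no collisions, and $O(n\log\ell)$ steps in any
case.
\end{lemma}
\begin{proof}
The guess is always an element of $E_{b(m)}$. If it passes the test, it is $\parent(m)$ by
Lemma~\ref{lem:check}. Otherwise the last line computes $\parent(m)$ from the definition
in $O(n\log\ell)$ steps. All other work takes $O(\log\ell)$ steps. So it remains to show
that, without collisions, the guess passes the test.

Without collisions, $H(m,t)=e\ne\nil$ implies $e\sim_t m$. Hence $t\le d(m)$ and,
by~\eqref{eq:first}, $\first(e,t)=\first(m,t)$. In particular $H(m,d(m)+1)=\nil$, so the
vertex $v=\parent(m)$ passes the test. Put $q=d(v)+1$. By Lemma~\ref{lem:tree}(a),
$\first(m,t)=v$ whenever $q\le t\le d(m)$. Thus it suffices to prove that $\guess(m)$ ends
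with $t\ge q$.

Suppose not. Then $q>0$, and every lookup of length at least $q$ made by $\guess(m)$
fails. By Lemma~\ref{lem:check}, the tag of $v$ is the suffix of $s[1..m]$ of length $q$.
Its key was absent when $\ins(v)$ was called, for otherwise we would have $q\le d(v)$. So
the loop of $\ins(v)$ created an entry at some $i=j$. Therefore $H(m,\rst(q,j))=v$, and
for every $i>j$ the value $H(m,\rst(q,i))$ is a boundary smaller than $v$. In particular,
$\rst(q,j)\ne\rst(q,j+1)$, that is, bit $j$ of $q$ is one.

We claim that $p=\rst(q,i)$ after each iteration $i\ge j$ of $\guess(m)$. Before the
iteration we have $p=\rst(q,i+1)$, by induction or, for the first iteration, because
$q\le\lambda_m$. If bit $i$ of $q$ is zero, then $p+2^i>q$ and the lookup fails. If it is
one, then $p+2^i=\rst(q,i)$ and the lookup succeeds. This proves the claim. It follows
that iteration $j$ finds $e=v$ and then looks up $H(m,q)$. This is the key of the tag of
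$v$, so the lookup succeeds, a contradiction.
\end{proof}

\section*{Algorithm}

A position $u$ is represented by a record of $O(1)$ words. It holds $u$, $s[u]$,
$\hash(s[1..u])$, $d(u)$, the depth of $u$ in $T$, the keys created by $\ins(u)$, and
pointers to the records of $b(u)$, $\src(u)$, $\parent(u)$, and $\jump(u)$. The stack
$E_m$ is the list $m,b(m),b(b(m)),\ldots,0$, and the values in $H$ are pointers to its
records. The records of the most recent positions are also accessible by position, through
a queue $W$ kept in a circular array that is doubled when full. We store
$\lambda=\lambda_m$ and the powers $\alpha^0,\ldots,\alpha^{\lambda}$ modulo $\mu$. The key
needed for $H(m,t)$ with $t\le\lambda$ is then obtained in $O(1)$ time from
\[
\hash(s[m{-}t{+}1..m])=\bigl(\hash(s[1..m])-\alpha^t\hash(s[1..m{-}t])\bigr)\bmod\mu .
\]
Initially $\lambda=0$ and $W$ contains only the root.

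\coderule
{\small
\begin{algorithmic}[1]
\For{$m\gets1$ \textbf{to} $n$}
  \State read $s[m]$ and append a record for $m$ to $W$; $k\gets m-1$;
  \While{$k>0$ \textbf{and} $m-b(k)\le L$ \textbf{and}
         $\first(m-1,\,m-1-b(k))\le b(k)$}\label{line:while}
    \State delete from $H$ the entries created by $\ins(k)$, if any; $k\gets b(k)$;
  \EndWhile
  \State $b(m)\gets k$; $\src(m)\gets\first(m-1,\,m-1-k)$;
         $\lambda\gets\max\{\lambda,m-k\}$;\label{line:push}
  \State $\parent(m)\gets\findp(m)$; $d(m)\gets\lcs(m,\parent(m))$;
         attach $m$ to $T$;\label{line:attach}
  \If{$d(m)<m-k$} $\ins(m)$;
  \EndIf
  \State remove from $W$ all positions smaller than $m-2\lambda$;\label{line:drop}
\EndFor
\State output $(\src(e),\len(e),s[e])$ for all $e\in E_n\setminus\{0\}$ in increasing order;
\end{algorithmic}
}
\coderule

\paragraph{Correctness.}
We argue by induction on $m$. For $k>0$, the condition in line~\ref{line:while} says
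exactly that $b(k)$ is open at $m-1$. The open boundaries form a nonempty top segment of
the stack, so the loop stops at the smallest of them. By Lemma~\ref{lem:stack},
line~\ref{line:push} sets $b(m)$, $\src(m)$, and $\lambda$ correctly. By
Lemmas~\ref{lem:rec} and~\ref{lem:find}, line~\ref{line:attach} attaches $m$ correctly,
whatever the value of $\alpha$.

Iteration $m$ accesses by position only the records $m-1$ and $m-q$ of
Lemma~\ref{lem:rec} and the records $m$ and $m-t$ needed for keys. All of them lie in
$[m-\lambda_m..m]$, so by Lemma~\ref{lem:local}(b) no earlier execution of
line~\ref{line:drop} has removed them from $W$. Every other record that is used is
reachable from these by pointers. Thus the input is never reread.

\paragraph{Space.}
The pointers of a record $u>0$ lead to smaller elements of $E_u$. They form no cycles, so
reference counting frees each record, in $O(1)$ amortized time, once it is unreachable from
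$W$. After iteration $m$ we have $W\subseteq[m-2\ell..m]$. By~\eqref{eq:stack} and
Lemma~\ref{lem:local}(a), all reachable records then lie in $E_n\cup(m-3\ell..m]$, so
there are $O(z+\ell)$ of them. The table $H$ has at most two entries per element of the
stack, and $W$ and the powers of $\alpha$ take $O(\ell)$ words.

\paragraph{Time.}
Each position is popped at most once, so the condition in line~\ref{line:while} is
evaluated at most $2n$ times. By Lemma~\ref{lem:find}, the algorithm makes $O(n\log\ell)$
steps if there are no collisions. With probability at most $n^{-c}\le1/n$ there is a
collision, and then it makes $O(n^2\log\ell)$ steps. Implement $H$ by universal hashing
with chaining, using random bits independent of $\alpha$. A table operation then takes
$O(1)$ expected amortized time, and the expected running time is $O(n\log\ell)$.

To obtain this bound also w.h.p., implement $H$ by the dictionary of~\cite{DM}. It uses
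linear space and always answers correctly. When it holds $N$ keys, an operation takes
$O(1)$ time except with probability $O(N^{-c'})$, where $c'$ is any prescribed constant;
after such a failure the table is rebuilt. We pad $H$ with $\lceil\sqrt n\,\rceil$ dummy
keys, which is affordable because $n\le z\ell$ gives $\sqrt n\le z+\ell$. For large enough
$c'$, the union bound shows that the running time is $O(n\log\ell)$ with probability
$1-O(n^{-c})$. This completes the proof of the theorem.

\end{document}
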